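\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\pr}{\mathbb P}
\newcommand{\ex}{\mathbb E}
\newcommand{\Po}{\textup{Po}}
\newcommand{\Bin}{\textup{Bin}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\numberwithin{equation}{section}

\title{On the critical window and the limit law for bootstrap percolation on a uniform attachment graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the uniform attachment graph $G_{n,k}$, every vertex of $[n]$ but the first is joined to $k$ randomly chosen predecessors. Suppose that the vertices are infected independently with probability $p$, and that a vertex with $r$ infected neighbors catches the infection. For $2\le r\le k-1$, Acan and Pittel proved that the threshold for complete infection is $(\log n)^{-r/(r-1)}$, up to a slowly growing factor. We find the critical window and prove a limit law inside it. For an explicit function $\Lambda$, the probability of complete infection is $F(\log n-\Lambda(p))+o(1)$, where $F$ is a continuous, strictly increasing distribution function. The window has width of exact order $(\log n)^{-(2r-1)/(r-1)}$. The left tail of $F$ is of order $|x|^{-r(r+1)/(2r-2)}$, and the right tail is doubly exponential. The limit law extends to $r=k$, with almost complete infection in place of complete infection.
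\end{abstract}

\section{Introduction}

The \emph{uniform attachment graph} $G_{n,k}$ is grown from a single vertex by adding the vertices $2,\dots,n$ in turn, each newcomer sending $k$ edges to uniformly random older vertices. Old vertices collect more edges than young ones, as they do under preferential attachment, but here their degrees are only logarithmic in $n$. Symmetries of this graph were examined by Magner, Janson, Kollias and Szpankowski~\cite{MJKS}, and its perfect matchings and Hamilton cycles by Frieze, P\'erez-Gim\'enez, Pra\l{}at and Reiniger~\cite{FGPR} and by Acan~\cite{Acan}.

Our subject is bootstrap percolation, a process that goes back to Chalupa, Leath and Reich~\cite{CLR}. Each vertex is a \emph{seed} with probability $p$, independently of the others. The seeds are infected, any vertex with at least $r$ infected neighbors becomes infected, and nobody recovers. One asks at which $p$ the infection begins to take over the graph, and how the probability of this event passes from $0$ to $1$.

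For homogeneous random graphs much is known about both questions. Balogh and Pittel~\cite{BP} used differential equations to find the threshold, and to bound the width of the transition, for random regular graphs. Janson, \L uczak, Turova and Vallier~\cite{JLTV} proved a Gaussian limit law in the critical window for the binomial random graph, and Rodionov~\cite{Rod} has recently studied such windows for random activation thresholds. For growing graphs the picture is less complete. Abdullah and Fountoulakis~\cite{AbF} found the critical scale for preferential attachment graphs. The critical window of ordinary percolation on growing graphs was described by Jorritsma, Maillard and M\"orters~\cite{JMM}.

The closest earlier work is that of Acan and Pittel~\cite[Theorems 2.5 and 2.6]{AP}, who treated $G_{n,k}$ with $2\le r\le k-1$. They showed that the probability of complete infection tends to $0$ if $p\ll(\log n)^{-r/(r-1)}$, and tends to $1$ if
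\[
p\ge\left(\frac{3\log\log\log n\cdot\log\log\log\log n}{\log n}\right)^{r/(r-1)}.
\]
We know of no sharper published bounds.

In this paper we describe the transition on the scale on which it takes place. We show that (i) it occupies a window of relative width $1/\log n$ around an explicit point, (ii) inside the window the probability of complete infection converges to a continuous, strictly increasing function, and (iii) this function has a polynomial left tail and a doubly exponential right tail, so that the limit law is neither Gaussian nor Gumbel. We also prove (i) and (ii) for almost complete infection when $r=k$. This is the largest $r$ for which a vanishing density of seeds can infect a positive fraction of the graph.

Section~\ref{sec:results} contains the notation and the statements. In Section~\ref{sec:explore} we construct an exploration of the infection and show that it obeys two differential equations. We analyze these equations in Section~\ref{sec:dich}. The limit law is proved in Section~\ref{sec:limit}, and its tails and strict monotonicity in Section~\ref{sec:tails}.

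\section{Main results}\label{sec:results}

\noindent\textbf{Notation.} We write $[n]=\{1,\dots,n\}$, and use $(a,b]$ also for an interval of integers. The integers $2\le r\le k$ are fixed. The positive constants $c,C$, and those implied by $O(\cdot)$, depend only on $k$ and $r$ unless stated otherwise. The relation $f\asymp g$ means that $f=O(g)$ and $g=O(f)$, and ``whp'' means with probability tending to $1$ as $n\to\infty$. We put
\[
\alpha=\frac r{r-1},\qquad \gamma=\frac1{2r},\qquad \psi(y)=\pr(\Po(y)\ge r).
\]

In $G_{n,k}$, each $v\in(1,n]$ makes $k$ \emph{selections} from $[v-1]$. All selections are uniform and independent, and two vertices are adjacent if one selects the other at least once. Let $A$ be the final infected set. The percolation event is
\[
\cP=\{A=[n]\}\quad\text{if }r\le k-1,\qquad\qquad \cP=\{|A|\ge n-2n/\log n\}\quad\text{if }r=k.
\]
As in \cite{AP}, probabilities refer to the joint choice of the graph and the seeds. The transition is located by the function
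\[
\Lambda(p)=\frac1k\int_0^1\frac{du}{p+\psi(u)}-\frac{k-1}{k}\log\frac1p .
\]

\begin{theorem}\label{thm:main}
Let $2\le r\le k$. There is a continuous, strictly increasing distribution function $F=F_{k,r}$ on $\mathbb R$ such that, if $\log n-\Lambda(p)\to x\in[-\infty,\infty]$, then
\[
\lim_{n\to\infty}\pr(\cP)=F(x).
\]
If $x$ is finite, then whp either $\cP$ holds or $|A|=(1+o(1))np$.
\end{theorem}

The substitution $u=(r!\,p)^{1/r}t$ and dominated convergence show that, as $p\to0$,
\[
\Lambda(p)\sim a_{k,r}\,p^{-1/\alpha},\qquad p\Lambda'(p)\sim-\frac{\Lambda(p)}{\alpha},\qquad a_{k,r}:=\frac{\pi\,(r!)^{1/r}}{kr\sin(\pi/r)}.
\]
So for large $n$ the equation $\Lambda(p)=\log n$ has a unique root $p^*_n$, and $p_n^*\sim(a_{k,r}/\log n)^\alpha$. Let $p_n(q)$ be the value of $p$ at which $\pr(\cP)=q$. Theorem~\ref{thm:main} translates as follows.

\begin{corollary}
For every $q\in(0,1)$,
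\[
p_n(q)=p_n^*\left(1+\frac{\alpha F^{-1}(q)+o(1)}{\log n}\right).
\]
In particular, for $q<q'$ the sequence $(\log n)^{(2r-1)/(r-1)}\bigl(p_n(q')-p_n(q)\bigr)$ has a finite positive limit.
\end{corollary}

For instance, if $r=2$ then $\psi(u)=u^2/2-u^3/3+O(u^4)$, which gives $\Lambda(p)=\frac{\pi}{k\sqrt{2p}}-\frac{3k-5}{3k}\log\frac1p+\text{const}+o(1)$. Hence, for some constant $b_k(q)$,
\[
p_n(q)=\frac{\pi^2}{2k^2}\left(\log n+\frac{6k-10}{3k}\log\log n+b_k(q)+o(1)\right)^{-2}.
\]

We obtain $F$ as a limit and have no closed formula for it. Our second theorem describes its tails.

\begin{theorem}\label{thm:tails}
Let $2\le r\le k-1$. Then
\[
F(x)\asymp|x|^{-\frac{r(r+1)}{2(r-1)}}\quad(x\to-\infty),\qquad\qquad -\log(1-F(x))\asymp e^{x}\quad(x\to\infty).
\]
For $r=k$, the second estimate and the upper bound in the first estimate remain true.
\end{theorem}

\begin{remark}
The change in $\cP$ at $r=k$ is necessary. With probability tending to $1-e^{-(k-1)/2}$ there is a vertex of degree $k-1$ \cite[Theorem 2.1]{AP}, and such a vertex is infected only if it is a seed. For $r>k$ the infection barely spreads. The set $A$ spans at most $k|A|$ edges, so $r(|A|-|A_0|)\le k|A|$, where $A_0$ is the set of seeds.
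\end{remark}

The proofs follow the infection from the young vertices toward the old ones. The mean number of infected neighbors of $v$ is nearly a deterministic function of $\log(n/v)$, and it becomes of order $1$ when $\log(n/v)=\Lambda(p)+O(1)$. The logarithmic term in $\Lambda$ accounts for infections in the opposite direction. Inside the window the outcome is thus decided among boundedly many old vertices, where it remains random.

Several tools are borrowed. Processing infected vertices one at a time against thresholds drawn in advance is an idea of Sellke~\cite{Sel} and Scalia-Tomba~\cite{ST}, used for bootstrap percolation in~\cite{JLTV}. Our differential equations are an age-dependent form of the usual recursions on trees, cf.~\cite{CLR,BDGM}. The upper bound for the left tail uses witness graphs of intermediate size, as in~\cite{AP} and in the spirit of Aizenman and Lebowitz~\cite{AL}.

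We will need three standard inequalities. The first two are those of Hoeffding and Chernoff (see \cite[Chapter 2]{JLR}), and the third is the maximal inequality for an exponential martingale.

\begin{lemma}\label{lem:conc}
Let $t,\tau>0$.
\begin{enumerate}
\item[(a)] If $\xi$ is a sum of $N$ independent variables with values in $[0,k]$, then $\pr(|\xi-\ex\xi|\ge t)\le2e^{-2t^2/(k^2N)}$.
\item[(b)] If $\xi$ is Poisson, or a sum of independent indicators, then $\pr(|\xi-\ex\xi|\ge t)\le2e^{-t^2/(2\ex\xi+t)}$.
\item[(c)] If $(M_i)$ is a martingale with $M_0=0$ and $\sum_i\log\ex[e^{\tau(M_i-M_{i-1})}\mid\mathcal F_{i-1}]\le V$ almost surely, then $\pr(\max_iM_i\ge t)\le e^{V-\tau t}$.
\end{enumerate}
\end{lemma}

\section{Exploring the infection}\label{sec:explore}

In this section we derive the differential equations. We do so for a slightly larger class of processes, which will allow us to compare graphs of different sizes.

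\subsection{Systems with marks}

In the \emph{system} $(n,p,\lambda)$, each vertex of $G_{n,k}$ is a seed with probability $p$ and carries $\Po(\lambda)$ \emph{marks}, all independently. A non-seed becomes infected once its marks and its infected neighbors number at least $r$ in total. The original process is the case $\lambda=0$. Define
\begin{gather*}
g(y)=p+\psi(y),\qquad T(y)=T_p(y)=\frac1k\int_y^1\frac{du}{g(u)}+\frac{k-1}k\log g(y),\\
Q_j(y,z)=p+(1-p)\,\pr\bigl(\Po(y)+\Bin(j,z)\ge r\bigr)\qquad(j=k-1,k),
\end{gather*}
where the two summands are independent. Thus $T_p(0)=\Lambda(p)$. The functions $Q_j$ are Lipschitz and nondecreasing in both arguments. Since $\psi'(y)=\pr(\Po(y)=r-1)$,
\begin{equation}\label{eq:Q}
Q_j(y,z)=g(y)+jz\psi'(y)+O\bigl(g(y)^2+z^2\bigr).
\end{equation}
We have $g(u)\asymp p+u^r$ on $[0,1]$, so the integral in $T$ is of order $g(y)^{-1/\alpha}$ for small $p,y$. We may therefore fix $\delta\in(0,1/10)$ with $\psi(\delta)\le\delta/8$ such that, for $p,y,z\in[0,\delta]$ with $p+y>0$, we have $T(y)>0$ and
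\begin{gather}
T'(y)=-\frac{1-(k-1)\psi'(y)}{kg(y)}\le-\frac1{2kg(y)},\qquad g(y)\asymp T(y)^{-\alpha},\qquad \psi'(y)\le y^{r-1}=O\Bigl(\frac1{T(y)}\Bigr),\label{eq:T}\\
Q_k(y,z)\le2g(y)+z/4.\label{eq:Qsmall}
\end{gather}
All our systems have $p,\lambda\le\delta$ and $p+\lambda>0$.

The \emph{index} of a system is $x=\log n-T(\lambda)$. We measure the position of a vertex $v$ by $\sigma_v=\log v-x$, and write $S=\sigma_n=T(\lambda)$. Note that $p=O(S^{-\alpha})$. A \emph{cut} is an integer $m\le n/2$ such that
\[
s:=\sigma_m\ge s_0\qquad\text{and}\qquad m\ge s^{13D}.
\]
The constant $D=D(k,r)\ge5$ is specified in the proof of Lemma~\ref{lem:dich}, and $s_0$ is sufficiently large in terms of $k,r,D$. In statements about a cut, $o(1)$ is a quantity that tends to $0$ as $s\to\infty$, uniformly in everything else.

\subsection{The exploration}

Fix a system and a cut $m$. Sample the seeds and the graph $G_{m,k}$ on $[m]$. Independently, take unit-rate Poisson processes $N_w$, $w\in[n]$, and uniform variables $\theta_{v,i}\in(0,1)$, $v\in(m,n]$, $i\in[k]$. Give $w$ exactly $N_w(\lambda)$ marks.

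We maintain a set $X$ of \emph{processed} vertices, initially empty, and a clock $Y_w$ for each $w$, initially equal to $\lambda$. Put
\[
Z_w=|X\cap[w]|/w,\qquad U_w=|[w-1]\setminus X|.
\]
A vertex outside $X$ is \emph{waiting} if it is a seed, or if its marks and its neighbors in $X$ number at least $r$. A \emph{step} processes a waiting vertex $v$ as follows.
\begin{enumerate}
\item If $v>m$, its undetermined selections are determined one after another. For each of them, run all clocks $Y_w$, $w<v$, at unit speed until $N_w(Y_w)$ jumps for some $w\in[v-1]\setminus X$. This $w$ is selected.
\item Add $v$ to $X$. For every $w\notin X$ with $w>\max(v,m)$, each undetermined selection $i$ of $w$ that now satisfies $\theta_{w,i}\le Z_{w-1}$ is set equal to $v$.
\end{enumerate}
At any moment we regard as revealed each $N_w$ up to time $Y_w$, and those $\theta_{w,i}$ that are at most $Z_{w-1}$, whether or not $w\in X$. Given the history, the unrevealed parts of the $N_w$ are Poisson processes, the unrevealed $\theta_{w,i}$ are uniform on $(Z_{w-1},1)$, and all are independent. So in part 1 each selection is uniform on $[v-1]\setminus X$ and takes an exponential time with mean $1/U_v$. In part 2 each undetermined selection of $w$ becomes $v$ with probability $1/U_w$, where $U_w$ is evaluated before the step. These are the correct conditional laws for $G_{n,k}$. If at the end we draw the remaining selections of each $w$ uniformly from $[w-1]\setminus X$, we obtain a copy of the system.

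The exploration has up to three phases. In each of them we always process the smallest permitted waiting vertex, until there is none.
\begin{itemize}
\item In \emph{Phase 1}, only vertices of $(m,n]$ are permitted.
\item In \emph{Phase 2}, all vertices are permitted. It ends with $X=A$.
\item In the optional \emph{Phase 3}, we first add $\lambda'-\lambda\ge0$ to every clock, regarding the new points of $N_w$ as new marks of $w$. Then all vertices are permitted. This phase ends with the final set $A'$ of the system $(n,p,\lambda')$.
\end{itemize}

The clock $Y_w$ is nonincreasing in $w$, and equals $Y_m$ for $w\le m$. Also $Y_n=\lambda$, or $\lambda'$ in Phase 3. For $w>m$ let
\[
B_w(z)=|\{i:\theta_{w,i}\le z\}|,\qquad R_w=N_w(Y_w)+B_w(Z_{w-1}).
\]
The score $R_w$ never decreases. While $w\notin X$, it counts the marks of $w$ and the selections between $w$ and $X$. Likewise, for $w\in[m]\setminus X$, the number $N_w(Y_m)$ counts the marks of $w$ and the selections of $w$ by vertices of $X\setminus[m]$.

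\subsection{Two differential equations}

Partition $(m,n]$ into \emph{blocks} $(a,b]$ with $a\sigma_a^{-3D}\le b-a\le4a\sigma_a^{-3D}$. At any stage of the exploration, define $y$ and $z$ on $[s,S]$ by $y(\sigma_a)=Y_a$ and $z(\sigma_a)=Z_a$ at all endpoints of blocks, and by linear interpolation in between. The function $y$ is nonincreasing, and $Z_v=z(\sigma_v)+O(\sigma_v^{-D})$. Primes denote right derivatives.

\begin{lemma}\label{lem:ode}
There is an event $\cG$ with $\pr(\cG)\ge1-\exp(-ms^{-12D})$ on which the following hold before and after every step.
\begin{enumerate}
\item[(a)] At each $\sigma\in[s,S)$ with $1-z(\sigma)\ge\sigma^{-D}$,
\begin{equation}\label{eq:ode}
-y'\le kQ_{k-1}(y,z)+O(\sigma^{-D}),\qquad z'+z\le Q_k(y,z)+O(\sigma^{-D}).
\end{equation}
At the end of each phase, both relations hold with equality.
\item[(b)] For such $\sigma$, the proportion of vertices with $R_w\ge r-1$ in the corresponding block is at most $y^{r-1}/(r-1)!+kz+O(\sigma^{-D})$.
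\item[(c)] If $z\le1/2$ on $[s,S]$, then the next step changes each $y(\sigma)$ and $z(\sigma)$ by $O(\sigma^{-D})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a block $I=(a,b]$ and put $\eta=\sigma_a^{-D}$. Then $|I|\asymp\eta^3a$. Also $\eta^{13}a\ge1$, because $a\sigma_a^{-13D}$ increases for $a\ge m$. We impose three conditions on $I$.

\textbf{(1)} Let $\chi_w(y,z)$ indicate that $w$ is a seed or $N_w(y)+B_w(z)\ge r$. We require that the averages over $w\in I$ of
\[
\chi_w(y,z),\qquad B_w(z)\chi_w(y,z),\qquad \mathbf 1\{N_w(y)+B_w(z)\ge r-1\}
\]
be within $O(\eta^2)$ of their means, simultaneously for all $y\ge0$ and $z\in[0,1]$. These functions are monotone. Their means are Lipschitz and converge exponentially fast as $y\to\infty$. So it suffices to check a grid of mesh $\eta^2$ in $([0,1/\eta]\cup\{\infty\})\times[0,1]$. By Lemma~\ref{lem:conc}(a), the failure probability is $O(\eta^{-5})e^{-c\eta^7a}$.

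\textbf{(2)} We require that at most $\eta^5a$ vertices of $I$ be an end of a repeated selection. The number of $v>a$ that select some vertex of $[b]$ twice is a sum of independent indicators, with mean $O(\sum_{v>a}b/v^2)=O(1)$. Each such $v$ accounts for at most $k$ ends. So the failure probability is $O(e^{-c\eta^5a})$.

\textbf{(3)} We require that $|M|\le\eta^4$ for as long as $1-Z_a\ge\eta/2$, where
\[
M=Y_a-Y_b-\sum_{v\in I\cap X}\frac{k-B_v(Z_{v-1})}{U_v}
\]
and all quantities take their current values. The difference $Y_a-Y_b$ is the total clock time spent on vertices of $I$. So $M$ changes in two ways. When $v\in I$ is processed, each of its $k-B_v(Z_{v-1})$ undetermined selections adds $(\xi-1)/U_v$, with $\xi$ a standard exponential. When a vertex smaller than $v\in I\cap X$ is processed, each unrevealed $\theta_{v,i}$ adds $(\zeta-1/U_v)/(U_v-1)$, with $\zeta$ an indicator of mean $1/U_v$.

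Taken one at a time, these increments form a martingale. Stop it at the end of the first step after which $1-Z_a<\eta/2$. Until then $U_v\ge\eta a/2$. For $|\tau|\le\eta a/8$, the conditional logarithmic moment generating functions of the two kinds of increments are $O(\tau^2(\eta a)^{-2})$ and $O(\tau^2(\eta a)^{-3})$. There are $O(a)$ increments of the first kind and $O(a^2)$ of the second. Apply Lemma~\ref{lem:conc}(c) to $\pm M$ with $V=O(\tau^2/(\eta^3a))$ and $\tau=c\eta^7a$. The failure probability is $O(e^{-c\eta^{11}a})$.

Let $\cG$ be the event that the three conditions hold in every block. One block fails with probability at most
\[
e^{-2\eta^{12}a}\le\exp(-ms^{-12D}-\sigma_a^{D}).
\]
There are $O(j^{3D})$ blocks with $\sigma_a\in[j,j+1)$, and the bound for $\pr(\cG)$ follows.

Assume $\cG$, and let $\sigma\in[\sigma_a,\sigma_b)$ satisfy $1-z(\sigma)\ge\sigma^{-D}$. Write $y,z$ for the values at $\sigma$. Then $1-Z_a\ge\eta/2$, and (3) gives $Y_a-Y_b=O(\eta^2)$. Hence for $v\in I$,
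\[
Y_v=y+O(\eta^2),\qquad Z_{v-1}=z+O(\eta^3),\qquad U_v=a(1-z)(1+O(\eta^2)).
\]
Every $v\in I\cap X$ has $\chi_v(Y_v,Z_{v-1})=1$. At the end of a phase the converse is true as well, except for the vertices counted in (2). Moreover,
\[
\ex\chi_v(y,z)=Q_k(y,z),\qquad \ex\bigl[(k-B_v(z))\chi_v(y,z)\bigr]=k(1-z)Q_{k-1}(y,z)
\]
for deterministic $y,z$. So (1), (3) and monotonicity yield
\[
\frac{|I\cap X|}{|I|}\le Q_k(y,z)+O(\eta^2),\qquad Y_a-Y_b\le\frac{|I|}a\bigl(kQ_{k-1}(y,z)+O(\eta)\bigr),
\]
with equality at the end of a phase, by (2). Since $Z_b-Z_a=(|I\cap X|-|I|Z_a)/b$ and $\sigma_b-\sigma_a=(1+O(\eta^3))|I|/a$, this proves (a).

Part (b) follows from (1) in the same way. For (c), a step changes $Z_w$ by at most $1/w$. Processing $v\in I$ changes only the clocks $Y_w$ with $w<v$, and by no more than the new value of $Y_a-Y_b$, which is $O(\eta^2)$.
\end{proof}

\section{The infection is either sparse or almost complete}\label{sec:dich}

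The three lemmas of this section are deterministic consequences of the event $\cG$, which we assume in their statements.

\subsection{Upper and lower bounds for the clocks}

\begin{lemma}\label{lem:upper}
During Phases 1 and 2, for as long as $Z_m\le s^{\gamma/2-\alpha}$, we have on $[s,S]$
\[
y,z\le\delta,\qquad T(y(\sigma))\ge\sigma-2s^{-\gamma},\qquad z(\sigma)=O(\sigma^{\gamma-\alpha}).
\]
\end{lemma}

\begin{proof}
We construct a strict supersolution of \eqref{eq:ode}. Put
\[
\omega=e^{(s-\sigma)/2},\qquad h=\sigma^{-\gamma}+s^{-\gamma}\omega,\qquad \rho=\sigma^{-1/2}+s^\gamma\omega,
\]
and define $\bar y\in(\lambda,\delta)$ and $\bar z$ by
\[
T(\bar y)=\sigma-h,\qquad \bar z=(1+\rho)\,g(\bar y).
\]
Below, $g$ and $\psi'$ are evaluated at $\bar y$. By \eqref{eq:T}, $g\asymp\sigma^{-\alpha}$ and $\psi'=O(1/\sigma)$, so it suffices to prove that $y\le\bar y$ and $z\le\bar z$. By \eqref{eq:Q},
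\[
Q_j(\bar y,\bar z)=g\bigl[1+j\psi'+O(\sigma^{-3/2}+\sigma^{-\alpha}+s^{2\gamma-1}\omega)\bigr]=g\bigl[1+j\psi'+o(|h'|)\bigr].
\]
Here we used $|h'|=\gamma\sigma^{-1-\gamma}+s^{-\gamma}\omega/2$ and $\gamma<\min(1/3,\alpha-1)$. Therefore
\begin{equation}\label{eq:bary}
-\bar y'=\frac{kg\,(1+|h'|)}{1-(k-1)\psi'}\ge kg\bigl[1+(k-1)\psi'+|h'|\bigr]\ge kQ_{k-1}(\bar y,\bar z)+\sigma^{-4}.
\end{equation}
Next, $(g(\bar y))'=O(g/\sigma)$ and $\rho'\ge-\rho/2$, while $1/\sigma$ and $|h'|$ are $o(\rho)$. So
\begin{equation}\label{eq:barz}
\bar z'+\bar z\ge g\,(1+\rho/3)\ge Q_k(\bar y,\bar z)+\sigma^{-4}.
\end{equation}

The bounds $y\le\bar y$ and $z\le\bar z$ hold initially. Suppose that they hold before a step. By Lemma~\ref{lem:ode}(c) they hold after it up to $O(\sigma^{-D})$. As $Q_j$ is monotone and Lipschitz and $D\ge5$, the relations \eqref{eq:ode}, \eqref{eq:bary} and \eqref{eq:barz} give
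\[
-y'\le-\bar y',\qquad z'+z\le\bar z'+\bar z
\]
after the step. Also $y(S)=\lambda\le\bar y(S)$, and $z(s)=Z_m\le\bar z(s)$ by hypothesis. Integrating the first inequality from $S$ and the second from $s$ restores both bounds.
\end{proof}

\begin{lemma}\label{lem:lower}
Suppose that, at the end of a phase, $y,z\le\delta$ on an interval $[t,S]\subseteq[s,S]$. Then for $\sigma\in[t,S]$ we have $g(y(\sigma))\ge c\sigma^{-\alpha}$ and
\begin{equation}\label{eq:lower}
T(y(\sigma))-\sigma\le T(y(S))-S+O\bigl(y(\sigma)+1/\sigma\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Now $g$ and $\psi'$ are evaluated at $y(\sigma)$. Integrating the equation for $z$, and using that $y$ is nonincreasing, we get
\[
z(\sigma)\ge(1-e^{t-\sigma})\,Q_k(y(\sigma),0)-O(\sigma^{-D})=g-O(g^2+ge^{t-\sigma}+\sigma^{-D}).
\]
Apply \eqref{eq:Q} to $Q_{k-1}(y,\min(z,g))\le Q_{k-1}(y,z)$. This gives
\[
-y'\ge kg\bigl[1+(k-1)\psi'-O(g+\psi'e^{t-\sigma}+\sigma^{-D}/g)\bigr].
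\]
Note that $(\psi')^2\le y^r=O(g)$ and $\psi'\le y$. So wherever $g\ge\sigma^{-3}$, \eqref{eq:T} yields
\[
\frac{d}{d\sigma}T(y)\ge1-O(g+ye^{t-\sigma}+\sigma^{-2}).
\]
At such points we also have $-y'\ge k(1-p)g-O(\sigma^{-D})\ge g$. Hence, if $g(y(\tau))\ge\tau^{-3}$ for all $\tau\in[\sigma,S]$, then $\int_\sigma^Sg\le y(\sigma)$, and \eqref{eq:lower} follows by integration.

Since $y(S)\ge\lambda$, we have $T(y(S))\le S$. Thus \eqref{eq:lower} at a point $\sigma$ implies $T(y(\sigma))\le\sigma+O(1)$, and so $g\ge c\sigma^{-\alpha}>\sigma^{-3}$ there. Starting from $\sigma=S$, we conclude by continuity that both assertions hold on all of $[t,S]$.
\end{proof}

In Phase 1 we have $Z_m=0$, so both lemmas apply at its end, with $t=s$. At that moment $T(y(S))=S$ and $y(s)=O(s^{-1/(r-1)})=o(s^{-\gamma})$. Consequently,
\begin{equation}\label{eq:phase1}
|T(Y_m)-s|\le2s^{-\gamma}\qquad\text{at the end of Phase 1}.
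\end{equation}
Since the clocks never decrease, we also have
\begin{equation}\label{eq:floor}
p+y(\sigma)\ge g(y(\sigma))\ge c\sigma^{-2}\qquad\text{on $[s,S]$, from the end of Phase 1 on}.
\end{equation}

\subsection{The two outcomes}

\begin{lemma}\label{lem:dich}
Let $S\ge2s$. At the end of Phase 2, and at the end of Phase 3, one of the following holds:
\[
\textup{(i)}\ \ z(\sigma)>1-1/\sigma\ \text{ on }[2s,S];\qquad\qquad\textup{(ii)}\ \ y,z<\delta\ \text{ on }[2s,S].
\]
In case \textup{(ii)}, for $s^2\le\sigma\le S$,
\begin{equation}\label{eq:sparse}
\frac{y(\sigma)^{r-1}}{(r-1)!}\le\frac{\alpha+o(1)}{k\sigma},\qquad z(\sigma)=O(\sigma^{-\alpha}).
\end{equation}
\end{lemma}

\begin{proof}
Put $u=1-z$. As $r\le k$, we have $1-Q_k(y,z)\le ku(1-\psi(y))$. So wherever $u\ge\sigma^{-D}$,
\begin{equation}\label{eq:u}
u'\le\bigl[k(1-\psi(y))-1\bigr]u+O(\sigma^{-D}).
\end{equation}
Choose $y_0$ with $k(1-\psi(y_0))\le1/4$. If $y\ge\delta$, then $Q_{k-1}\ge\psi(\delta)$. If $z\ge\delta$, then $Q_{k-1}\ge p+(1-p)\delta^{r-1}(1-e^{-y})$, because $r-1\le k-1$. Hence there is $c_1=c_1(k,r,\delta)>0$ such that
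\begin{equation}\label{eq:growth}
kQ_{k-1}(y,z)\ge2c_1(p+y)\qquad\text{if }\max(y,z)\ge\delta\text{ and }y\le y_0.
\end{equation}
We now fix the constants
\[
L_1=3/c_1,\qquad L=L_1+2(2+kL_1),\qquad D=kL+5.
\]

Suppose that $u(t)\ge1/t$ for some $t\in[2s,S]$. Let $J=[t-L\log t,t]\subset[t/2,t]$. By \eqref{eq:u}, we have $u'\le ku$ at all points of $J$ where $u\ge t^{-2-kL}$. Moving left from $t$, we get
\[
u(\sigma)\ge e^{-k(t-\sigma)}/t\ge t^{-1-kL}\qquad(\sigma\in J).
\]
In particular, the differential equations are valid throughout $J$.

We claim that $\max(y,z)<\delta$ somewhere in $J$. Suppose not. By \eqref{eq:floor} and \eqref{eq:growth}, we have $-y'\ge c_1(p+y)$ at the points of $J$ with $y\le y_0$. Put $t_1=t-L_1\log t$. Then $y(t_1)>y_0$, since otherwise $p+y(t_1)\ge t^3(p+y(t))\ge ct$, which is absurd. To the left of $t_1$, \eqref{eq:u} now gives $u'\le-u/2$. Therefore
\[
u(t-L\log t)\ge t^{(L-L_1)/2}\,u(t_1)\ge t^{2+kL_1}\,t^{-1-kL_1}>1,
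\]
a contradiction.

To the right of a point with $y,z<\delta$, the function $y$ stays below $\delta$ by monotonicity. So does $z$, because \eqref{eq:Qsmall} gives $z'<0$ when $z$ is close to $\delta$. We have shown that at each $t\in[2s,S]$, either $z(t)>1-1/t$ or $y(t),z(t)<\delta$. As $z$ is continuous, the same alternative holds for all $t$.

In case (ii), \eqref{eq:floor} gives $-y'\ge(k-o(1))g(y)$ on $[2s,S]$. So for $\sigma\ge s^2/2$,
\[
\int_{y(\sigma)}^1\frac{dv}{\psi(v)}\ge\int_{y(\sigma)}^{y(2s)}\frac{dv}{g(v)}\ge(k-o(1))\sigma .
\]
The left side is asymptotic to $\frac{r!}{r-1}\,y(\sigma)^{1-r}$ as $y(\sigma)\to0$. This proves the first bound in \eqref{eq:sparse}, already for $\sigma\ge s^2/2$. In that range \eqref{eq:Qsmall} gives $z'\le-z/2+O(\sigma^{-\alpha})$, and the second bound follows.
\end{proof}

Applying the lemma with the cut $\lfloor m^{1/3}\rfloor$, we obtain a statement about $A$ alone.

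\begin{corollary}\label{cor:dich}
Consider systems whose indices lie in a fixed bounded set. For all large $m$ and all $n\ge m$, with probability at least $1-\exp(-m^{1/4})$ one of the following holds:
\begin{enumerate}
\item[(i)] $|[m]\setminus A|\le2m/\log m$ and $|[n]\setminus A|\le2n/\log n$;
\item[(ii)] $|A\cap[m]|<m/2$ and $|A|<n/2$.\qed
\end{enumerate}
\end{corollary}

\section{The limit law}\label{sec:limit}

By \eqref{eq:phase1}, the vertices of $(m,n]$ act on $[m]$ much like Poisson marks of an almost deterministic intensity. We first show that the remaining uncertainty in this intensity is too small to affect the outcome.

\subsection{Stability under additional marks}

\begin{lemma}\label{lem:stable}
Let $n\to\infty$, let the systems $(n,0,\lambda)$ have bounded indices, and let $0\le\Delta:=\lambda'-\lambda=O((\log n)^{-\alpha-\gamma})$. Let $A$ and $A'$ be the final sets before and after each vertex receives $\Po(\Delta)$ additional marks. Then, for a constant $C$,
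\[
\pr\bigl(|A|<n/2\text{ and }|A'|>Cn(\log n)^{-\alpha}\bigr)\to0.
\]
\end{lemma}

\begin{proof}
Fix a large cut $m$, and let $\ell$ be the first block endpoint with $\sigma_\ell\ge s^2$. It stays bounded as $n\to\infty$. Put $\alpha_1=\alpha+\gamma/4$ and $\beta=\alpha+\gamma/2$. Give each $v>\ell$ the weight
\[
\phi(v)=\sigma_v^\beta/v,
\]
which decreases in $v$. Let $K=\{w>\ell:R_w\ge r-1\}$. Call a state of the exploration \emph{calm} if $Z_v\le1/s$ for all $v\ge\ell$, and $K$ has density at most $\alpha_1/(k\sigma_a)$ in every block $(a,b]$ with $a\ge\ell$. In a calm state, for $v>\ell$,
\begin{equation}\label{eq:K}
\sum_{w\in K,\,w\le v}\phi(w)\le\frac{\alpha_1+o(1)}{k\beta}\,\sigma_v^\beta,\qquad\sum_{w\in K,\,w>v}\frac{\phi(w)}w=O\Bigl(\frac{\phi(v)}{\sigma_v}\Bigr).
\end{equation}

If Phase 2 ends in a calm state, run Phase 3, but interrupt it as soon as the state is not calm or a vertex of $[\ell]$ is waiting. Let $W$ be the total weight of the vertices processed in this run, with $W=0$ if there is no run.

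A vertex $w>\ell$ outside $K$ needs at least two new marks to start waiting. So the vertices of $(\ell,n]$ that start waiting because of the new marks have expected weight
\[
O(\Delta S^\beta+\Delta^2S^{\beta+1})=O(S^{-\gamma/2}).
\]
Now suppose that $v$ is processed in a calm state. A vertex $w>\ell$ can start waiting only if it lies in $K\setminus X$ and is adjacent to $v$. Adjacency has conditional probability at most $(k+o(1))/\max(v,w)$. By \eqref{eq:K}, the expected weight of the new waiting vertices is at most $(\alpha_1/\beta+o(1))\phi(v)\le\kappa\phi(v)$, for a constant $\kappa<1$. Summing over the steps gives $\ex W\le O(S^{-\gamma/2})+\kappa\,\ex W$. Thus $\ex W\to0$ as $n\to\infty$.

This has two consequences. First, the probability that a vertex of $[\ell]$ receives a new mark or is selected during the run is at most $\ell\Delta+2k\ell\,\ex W\to0$.

Second, let $t_v$ be the clock time spent on $v$, whose conditional mean is at most $2k/v$. Let $W'=\sum\sigma_v^\beta t_v$, the sum being over the run. Then $\ex W'\le2k\,\ex W\to0$. For each $v\ge\ell$, the run increases $Y_v$ by at most $\Delta+W'\sigma_v^{-\beta}$, and $Z_v$ by at most $W\sigma_v^{-\beta}$. So whp both increases are at most $\sigma_v^{-\beta}$ for all $v\ge\ell$.

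On $\cG\cap\{|A|<n/2\}$, Phase 2 ends in case (ii) of Lemma~\ref{lem:dich}. Since $\beta>\alpha>1$, the bounds \eqref{eq:sparse} remain true after $y$ and $z$ are increased by $O(\sigma^{-\beta})$. By Lemma~\ref{lem:ode}(b), these bounds imply that the state is calm. Hence on this event, apart from a probability tending to $0$, the run takes place, is not interrupted, and ends with $Z_n=O(S^{-\alpha})$. The limit superior of the probability in the lemma is therefore at most $\limsup_n\pr(\cG^c)$. This tends to $0$ as $m\to\infty$.
\end{proof}

\subsection{Convergence}

\begin{lemma}\label{lem:limit}
There is a continuous function $F$ such that $\pr(|A|\ge n/2)\to F(x)$ for every sequence of systems with $n\to\infty$ and index tending to $x\in\mathbb R$.
\end{lemma}

\begin{proof}
Fix $x$ and a large $m$. Put $s_*=\log m-x$, and define $\lambda^-<\lambda^+$ by
\begin{equation}\label{eq:lpm}
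T_0(\lambda^\pm)=s_*\mp4s_*^{-\gamma}.
\end{equation}
Take any sequence of systems with $n\to\infty$ whose indices are within $s_*^{-\gamma}$ of $x$, and explore them with the cut $m$. Since $p\to0$, for large $n$ we have
\begin{equation}\label{eq:margin}
T(\lambda^+)<s-2s^{-\gamma},\qquad T(\lambda^-)>s+2s^{-\gamma}.
\end{equation}
Let $A^\pm$ be the final set in $G_{m,k}$ when there are no seeds and each $w$ has $N_w(\lambda^\pm)$ marks. These are final sets of the systems $(m,0,\lambda^\pm)$. So the numbers
\[
\pi_m^-=\pr(|A^-|\ge m/2),\qquad \pi_m^+=\pr\bigl(|A^+|>ms_*^{\gamma/3-\alpha}\bigr)
\]
depend only on $m$ and $x$. By \eqref{eq:T}, $\lambda^+-\lambda^-=O(s_*^{-\alpha-\gamma})$. Lemma~\ref{lem:stable} then shows that $\pi_m^+-\pi_m^-\to0$ as $m\to\infty$.

\textbf{(1)} Suppose that $\cG$ holds, that $[m]$ contains no seed, and that $|A^+|\le ms_*^{\gamma/3-\alpha}$. We claim that $X\cap[m]\subseteq A^+$ and $Y_m\le\lambda^+$ throughout Phases 1 and 2. This is true initially. If it is true before a step that processes $w\le m$, then $w$ has at least $r-N_w(\lambda^+)$ neighbors in $A^+$, and so $w\in A^+$. Thus every step preserves the inclusion. By Lemma~\ref{lem:upper} and \eqref{eq:margin}, it then preserves the bound on $Y_m$ too.

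Lemma~\ref{lem:upper} therefore applies up to the end of Phase 2, and $|A|<n/2$. As $mp\to0$,
\begin{equation}\label{eq:up}
\limsup_{n}\pr(|A|\ge n/2)\le\pi_m^++\limsup_n\pr(\cG^c).
\end{equation}

\textbf{(2)} On $\cG$, Phase 1 ends with $Y_m\ge\lambda^-$, by \eqref{eq:phase1} and \eqref{eq:margin}. If $v$ is processed while $Z_{v-1}\le1/2$, it selects some vertex of $[m]$ twice with conditional probability $O(m/v^2)$. On $\cG$, partial summation and Lemma~\ref{lem:upper} give, throughout Phase 1,
\[
\sum_{v\in X}m/v^2=O\bigl(\max_vZ_v\bigr)=O(s^{\gamma-\alpha}).
\]
So the probability of such a repetition in Phase 1 is at most $\pr(\cG^c)+O(s^{\gamma-\alpha})$.

If $\cG$ holds and there is no such repetition, then the marks of each $w\le m$ and its neighbors in $A\setminus[m]$ number at least $N_w(\lambda^-)$. Hence $A^-\subseteq A$. By Corollary~\ref{cor:dich},
\[
\liminf_n\pr(|A|\ge n/2)\ge\pi_m^--\varepsilon_m,
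\]
where $\varepsilon_m$ depends only on $m$ and $x$, and tends to $0$ as $m\to\infty$.

By (1) and (2), all limit points of $\pr(|A|\ge n/2)$, over all the sequences considered, lie in one interval whose length tends to $0$ as $m\to\infty$. A sequence with index tending to $x$ is eventually of this kind for every $m$. So the limit $F(x)$ exists and does not depend on the sequence. The same interval contains $F(x')$ whenever $|x'-x|<s_*^{-\gamma}$, which proves continuity.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
Let $F$ be as in Lemma~\ref{lem:limit}. In Section~\ref{sec:tails} we show, using only the preceding results, that $F$ is strictly increasing with limits $0$ and $1$. Since $\pr(\cP)$ is monotone in $p$, it suffices to consider finite $x$. We must show that $\pr(|A|\ge n/2,\ \cP\text{ fails})\to0$. For $r=k$ this follows from Corollary~\ref{cor:dich}.

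Let $r\le k-1$ and $H=[n]\setminus A$. Fix a large $m$ and put $j=\lceil2m/\log m\rceil$. By Corollary~\ref{cor:dich} we may assume that $H\cap[m]$ lies in a set $H_0\subseteq[m]$ of size $j$. Suppose that $|H\setminus[m]|\ge2j$, and let $H_1$ consist of the $2j$ smallest elements of $H\setminus[m]$. Each $v\in H_1$ has at most $k-2$ neighbors in $A$. So at least two of its selections either fall in $H_0\cup H_1$ or repeat an earlier selection of $v$. For given $H_0$ and $H_1$ these events are independent, with probabilities $O(j^2/v^2)$. Thus the probability that such sets exist is at most
\[
\binom mj\frac1{(2j)!}\Bigl(\sum_{v>m}\frac{Cj^2}{v^2}\Bigr)^{2j}\le\Bigl(\frac{C'j}m\Bigr)^j,
\]
which tends to $0$ as $m\to\infty$.

If there are no such sets, then $|H|<3j$, and every vertex of $H$ has degree less than $3j+r$. The degree of each fixed vertex tends to infinity in probability as $n\to\infty$. So we may assume that $[m]\subseteq A$. We finish as in \cite[Lemmas 3.2 and 5.1]{AP}. With probability $1-O(1/m)$ every $v>m$ has at least $k-1\ge r$ older neighbors, and then $A=[n]$ by induction on $v$. It remains to let $m\to\infty$.

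For the last assertion, note that $p\asymp S^{-\alpha}$ and $y(S)=0$. Take a fixed large cut. On $\cG\cap\{|A|<n/2\}$, \eqref{eq:sparse} gives $-y'=O(p)$ on $[S-3\log S,S]$. On this interval, then, $y=O(p\log S)$ and $Q_k(y,z)\sim p$ as $n\to\infty$. Integrating the equation for $z$ gives $|A|/n=z(S)\sim p$. Since $\pr(\cG^c)$ can be made arbitrarily small, the proof is complete.
\end{proof}

\section{Shape of the limit law}\label{sec:tails}

In this section we show that $F$ is strictly increasing, and we prove Theorem~\ref{thm:tails}. All the lower bounds use the following setting.

Take the system $(n,p,0)$ of index exactly $x$, fix a cut $m$, and let $n\to\infty$. Then $s=s_*$, and the numbers $\lambda^\pm$ in \eqref{eq:lpm} are of order $s^{-1/(r-1)}$. Let $X$ be the set processed in Phase 1, that is, the final infected set of the graph induced on $(m,n]$. The number of selections from $X$ into $[m]$ is $M=\sum_{w\le m}N_w(Y_m)$, and on $\cG$ we have $\lambda^-\le Y_m\le\lambda^+$. By Lemma~\ref{lem:conc}(b), with probability at least $1-2\exp(-ms^{-12D})$,
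\begin{equation}\label{eq:M}
|X|<n/2,\qquad m(\lambda^--s^{-3})\le M\le m(\lambda^++s^{-3})\le m/2.
\end{equation}

Let $\cH$ record the seeds, the graph $G_{m,k}$, all selections that land in $(m,n]$, and the number of neighbors in $[m]$ of each $v>m$. It determines $X$, $M$, and the number of older neighbors of every vertex. Given $\cH$, the neighborhoods in $[m]$ of the vertices $v>m$ are independent uniform subsets of the recorded sizes.

Let $\mathcal D$ be the event that these neighborhoods are pairwise disjoint for $v\in X$. When \eqref{eq:M} holds,
\begin{equation}\label{eq:D}
\pr(\mathcal D\mid\cH)\ge2^{-m/2}.
\end{equation}
Whp $[m]$ contains no seed, and in that case $\mathcal D$ implies $A=X$, since $r\ge2$.

\begin{lemma}
The function $F$ is strictly increasing.
\end{lemma}

\begin{proof}
Let $x<x'$. Realize the two systems on the same graph with nested seed sets, both recorded in $\cH$, and use primes for the second system. Let $m$ be large. By \eqref{eq:T}, if \eqref{eq:M} holds for both systems, then $M'-M\ge c\,(x'-x)ms^{-\alpha}$. In particular, at least $r^2$ vertices of $X'\setminus X$ have a neighbor in $[m]$.

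With probability at least $m^{-C}$, every $v\le m^5$ has $\min(k,v-1)$ older neighbors. So with probability at least $m^{-C}/2$ this holds together with \eqref{eq:M} for both systems, and $[m]$ contains no seed. Condition on such a value of $\cH$. With probability at least $2^{-m/2}m^{-r^2}$, the event $\mathcal D$ occurs and each of $1,\dots,r$ has at least $r$ neighbors in $X'\setminus X$. Then $|A|<n/2$, whereas $[m^5]\subseteq A'$. Corollary~\ref{cor:dich}, applied with $m^5$, gives
\[
F(x')-F(x)\ge2^{-m/2-1}m^{-C-r^2}-\exp(-m^{5/4})>0.\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:tails}}]
\textbf{(1)} Let $x\to\infty$. Choose a cut with $s\in[s_0,s_0+1]$, so that $m\asymp e^x$. Then \eqref{eq:M} and \eqref{eq:D} give $1-F(x)\ge2^{-m}$.

For the opposite bound, take systems $(n,0,\lambda)$ and $(n,0,\lambda')$ of indices $x-C_1$ and $x$, where $C_1$ is a large constant. Explore the first with a cut for which $s\in[s_0,s_0+1]$, so that again $m\asymp e^x$, and pass to the second in Phase 3. Suppose that $\cG$ holds and that Phase 3 ends in case (ii) of Lemma~\ref{lem:dich}. As $T(y(S))=S-C_1$, Lemma~\ref{lem:lower} with $t=2s$ gives
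\[
0<T(y(2s))\le2s-C_1+O(1),
\]
which is impossible for large $C_1$. So case (i) holds on $\cG$. By Lemma~\ref{lem:limit},
\[
1-F(x)\le\exp(-ms^{-12D})\le\exp(-ce^x).
\]

\textbf{(2)} From now on let $x\to-\infty$. Put $\nu=\binom{r+1}2$ and $m=\lceil|x|^{14D}\rceil$. Then $s\sim|x|$, the integer $m$ is a cut, and $\mu:=\lambda^+\asymp|x|^{-1/(r-1)}$. We have to compare $F(x)$ with $\mu^\nu$.

Let $r\le k-1$. A vertex $v$ has fewer than $\min(r,v-1)$ older neighbors with a probability that is less than $1$ and is $O(v^{-2})$. So with probability at least $c$ there is no such vertex and \eqref{eq:M} holds. Condition on such a value of $\cH$. At least $M/k\asymp m\mu$ vertices of $X$ have a neighbor in $[m]$. Choose a random such neighbor for each of $\lceil M/k\rceil$ of them. These choices are independent and uniform on $[m]$.

By the multinomial formula, with probability at least $c\mu^\nu$ each $i\in[r]$ is chosen exactly $r+1-i$ times. Then the vertices $1,2,\dots,n$ can be infected in this order. Hence $F(x)\ge c\mu^\nu$.

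\textbf{(3)} Let $r\le k$. The proof of \eqref{eq:up} applies to our cut, and $\pr(\cG^c)=o(\mu^\nu)$. So it suffices to show that $\pi_m^+=O(\mu^\nu)$.

Infect the vertices of $A^+$ one at a time. Let each of them \emph{use} exactly $r$ items, chosen among its marks and its edges to previously infected vertices. The infected vertices and the used edges form a growing graph, in which each new vertex joins at most $r$ components. The first vertex of every component has at least $r$ marks.

Fix a constant $L_0\ge r+2$ with $m\mu^{L_0}\le\mu^{\nu+1}$. If no component ever has more than $L_0$ vertices, then $|A^+|$ is at most $L_0$ times the number of vertices with at least $r$ marks. This number is binomial with mean $m\psi(\mu)\asymp ms^{-\alpha}$. By Lemma~\ref{lem:conc}(b), this case contributes $o(\mu^\nu)$ to $\pi_m^+$.

Otherwise, at some moment there is a component with $t$ vertices, where $L_0<t\le rL_0+1$. Its $i$th vertex uses at most $\min(i-1,r)$ edges. So the number $j$ of marks it uses is at least $\nu$. A given set of $t$ vertices carries at least $j$ marks with probability $O(\mu^j)$, independently of the graph. A given set of edges $vw$ is present with probability at most $\prod 2k/\max(v,w)$.

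We sum this product over all labelings of a fixed connected graph with $t$ vertices. Summing over the label of a leaf gives a factor $O(\log m)$. Once no leaves remain, the inequality $\max(v,w)\ge\sqrt{vw}$ shows that a vertex of degree $d$ gives a factor $O(\sum_{v\le m}v^{-d/2})$. So the expected number of copies is $O(m\log^tm)$ for a tree, $O(\log^tm)$ for a graph with a cycle, and $O(1)$ if all degrees are at least $3$. There are boundedly many graphs to consider, and three cases.
\begin{itemize}
\item If the component is a tree, then $j=rt-t+1>L_0$. The contribution is $O(m\mu^{L_0}\log^tm)=o(\mu^\nu)$.
\item If it has a cycle and $j>\nu$, the contribution is $O(\mu^{\nu+1}\log^tm)=o(\mu^\nu)$.
\item If $j=\nu$, then the $i$th vertex uses exactly $\min(i-1,r)$ edges. So the first $r+2$ vertices carry at least $\nu$ marks and span a copy of $K_{r+2}$ minus an edge.
\end{itemize}
It remains to see that the expected number of copies of this last graph is $O(1)$. For $r\ge3$ all its degrees are at least $3$. For $r=2$ let $u,v$ be the labels of its two vertices of degree $3$. We have
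\[
\sum_w\frac1{\max(u,w)\max(v,w)}\le(uv)^{-1/3}\sum_ww^{-4/3},
\]
so the expected number of copies is $O\bigl(\sum_{u,v}(uv)^{-1/2-2/3}\bigr)=O(1)$. Thus the third case contributes $O(\mu^\nu)$, and $\pi_m^+=O(\mu^\nu)$.
\end{proof}

\end{document}
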